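\documentclass{amsproc}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\def\C{{\mathbb C}}
\def\D{{\mathbb D}}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\T{{\mathbb T}}
\def\cB{{\mathcal B}}
\def\cC{{\mathcal C}}
\def\cH{{\mathcal H}}
\def\cI{{\mathcal I}}
\def\cM{{\mathcal M}}
\def\cN{{\mathcal N}}
\def\cO{{\mathcal O}}
\def\cQ{{\mathcal Q}}
\def\cR{{\mathcal R}}
\def\cU{{\mathcal U}}
\def\cV{{\mathcal V}}
\def\fa{{\mathfrak a}}
\def\fm{{\mathfrak m}}
\def\fX{{\mathfrak X}}
\def\NE{\overline{\operatorname{NE}}}
\def\Pic{\operatorname{Pic}}
\def\Cl{\operatorname{Cl}}
\def\Proj{\operatorname{Proj}}
\def\Spec{\operatorname{Spec}}
\def\cExt{{\mathcal E}xt}
\def\cHom{{\mathcal H}om}

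\begin{document}

\title[Birational contractions of ample divisors]{Extending birational
Mori contractions from ample divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y$ be a smooth ample divisor in a complex projective manifold $X$ of
dimension at least four. We determine which birational elementary Mori
contractions of $Y$ extend to a contraction of $X$ onto an algebraic space.
In particular every small contraction does. We also show that the extension
need not be projective, even for $Y$ of general type and fibers of large
dimension.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

When a projective manifold $X$ contains a smooth ample divisor $Y$, one
expects the special morphisms defined on $Y$ to come from $X$. Results of
this kind allow one to recover $X$ from $Y$, or to prove that no such $X$
exists.

The first general statement is due to Sommese \cite{So}: a surjective
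morphism $Y\to Z$ extends to $X$ as soon as $\dim Y-\dim Z\geq 2$. Morphisms
of smaller relative dimension are harder to handle. For $\P^1$-bundles the
answer was completed by Litt \cite{Lit} and Liu \cite{Liu}. In relative
dimension zero, Fujita \cite{Ft} treated blow-ups with smooth center of
codimension at least three.

Mori theory suggests which morphisms should be considered in general. If
$\dim X\geq 4$, Lefschetz Theorem gives an inclusion $\NE(Y)\subset\NE(X)$ of
cones in the same vector space. It may be strict, see \cite{HLW}, but one can
still ask whether the contraction of a $K_Y$-negative extremal ray extends to
$X$. Positive answers are known under additional hypotheses, for instance
when the ray is minimal with respect to a polarization of $X$; see
\cite{AO} and Ionescu's results in \cite[Sect.~3]{BI}. The general question
is a central theme of the survey \cite{BI} by Beltrametti and Ionescu. They
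point out that very few non-extendable rays are known, and they ask for an
explanation (cf. \cite[Sects.~1 and 4]{BI}).

In this paper we deal with this question for birational contractions. The
answer depends on the targets one allows, and it is cleanest for algebraic
spaces.

\begin{defn}\label{def:extends}
The contraction $\varphi:Y\to Z$ of an extremal ray $R$ {\it extends to $X$}
if there is a morphism with connected fibers $\Phi:X\to X'$ onto a normal
proper algebraic space, containing $Z$ as a closed subspace, such that
$\Phi|_Y=\varphi$ and every curve contracted by $\Phi$ has its class in $R$.
\end{defn}

With this definition, Sommese's bound on the dimension of the fibers is valid
for contractions of every type:

\begin{thm}\label{thm:sommese}
Let $Y$ be a smooth ample divisor in a complex projective manifold $X$ of
dimension at least four. Every elementary Mori contraction of $Y$ without
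one-dimensional fibers extends to $X$. In particular every small one does.
\end{thm}

For contractions of fiber type this is Sommese's theorem. The remaining cases
follow from our main result, which makes no assumption on the singularities
of the exceptional locus or of $Z$:

\begin{thm}\label{thm:main}
Let $X$ and $Y$ be as above and let $\varphi:Y\to Z$ be a birational
elementary Mori contraction. Then $\varphi$ fails to extend to $X$ if and
only if its general nontrivial fiber is a curve $e$ with $Y\cdot e\geq 2$.
\end{thm}

The exception does occur, see Remark \ref{rmk:scroll}; we do not classify the
pairs $(X,Y)$ for which it happens. If $X'$ is required to be projective then
Theorem \ref{thm:sommese} is false, and no bound on the fibers or on the
Kodaira dimension repairs it:

\begin{thm}\label{thm:examples}
For every even $n\geq 10$ there exist a projective manifold $X$ of dimension
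$n$, a smooth ample divisor $Y\subset X$ of general type and a $K_Y$-negative
extremal ray $R$ of $\NE(Y)$ that is not extremal in $\NE(X)$. The nontrivial
fibers of its contraction $\varphi$ have dimension $n-4$, and no morphism
from $X$ to a projective variety restricts to $\varphi$. One may take
$\varphi$ to be small, and one may take it to be divisorial.
\end{thm}

As far as we know, these are the first examples of such rays on divisors that
are not uniruled.

Theorem \ref{thm:examples} shows that $\Phi$ cannot be defined by a linear
system on $X$. As in the work of Sommese and Fujita, we begin by lifting
sections to the infinitesimal neighborhoods of $Y$, but we do so only locally
over $Z$. The vanishing needed for this is deduced from the existence of the
flip. The lifted sections determine an algebraic subset of $X$ and spread out
along it, which allows us to contract it.

The paper is organized as follows. Section \ref{sec:prelim} contains the
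vanishing result and the theorems that we quote. Contractions with
one-dimensional fibers are studied in Section \ref{sec:curves} by deforming
these fibers in $X$. In Section \ref{sec:locus} we find the exceptional locus
of $\Phi$, and in Section \ref{sec:sections} we extend sections along it.
Theorems \ref{thm:sommese} and \ref{thm:main} are proved in Section
\ref{sec:proof}, and Theorem \ref{thm:examples} in Section
\ref{sec:examples}.

\subsection{Conventions and definitions}\label{ssec:conventions}
We work over $\C$ and write line bundles additively. We fix a projective
manifold $X$ of dimension $n\geq 4$ and a smooth ample divisor $Y$, with
equation $y\in H^0(X,L)$. We denote by $Y_j$ the subscheme $y^j=0$ and by
$\widehat X$ the formal completion of $X$ along $Y$. We identify $\Pic(X)$
with $\Pic(Y)$ and $N_1(X)$ with $N_1(Y)$.

The morphism $\varphi:Y\to Z$ is the contraction of a $K_Y$-negative extremal
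ray $R$. Thus $K_X+L$ is negative on $R$ and $R^\perp=\varphi^*N^1(Z)$.
Unless otherwise stated $\varphi$ is birational, $F$ is its exceptional locus
and $T=\varphi(F)$. We have $\dim T\leq n-3$, with equality exactly when
$\varphi$ is divisorial and its general nontrivial fiber is a curve. For a
sheaf supported on $Y$, the symbol $\varphi_*$ stands for the direct image by
the underlying continuous map.

\section{Preliminaries}\label{sec:prelim}

\subsection{Generalities on birational contractions}
Set $\cR_j=\varphi_*\cO_Y(-jL)$ and $\cR=\bigoplus_{j\geq 0}\cR_j$. This
$\cO_Z$-algebra is finitely generated. If $\varphi$ is divisorial this holds
because $\cR_j=\cO_Z(-j\varphi_*L)$ and $Z$ is $\Q$-factorial, and if
$\varphi$ is small it is the existence of the flip \cite{BCHM}. Let
$$\varphi^+:Y^+=\Proj\cR\longrightarrow Z.$$
It is an isomorphism in the first case and the flip in the second. In both
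cases $Y^+$ is $\Q$-factorial and terminal.

\begin{lemma}\label{lem:flip}
The set $(\varphi^+)^{-1}(T)$ has dimension at most $n-3$. If
$\dim T\leq n-4$, it has dimension at most $n-4$.
\end{lemma}

\begin{proof}
We may assume that $\varphi$ is small, so that the set has codimension at
least two in $Y^+$. Suppose that it has a component of codimension two. Being
terminal, $Y^+$ is smooth at its generic point, and blowing it up we obtain a
divisor of discrepancy $1$ over $Y^+$. By \cite[Lemma~3.38]{KM} its
discrepancy over $Y$ is smaller than $1$. This is impossible for an
exceptional divisor over a smooth variety.
\end{proof}

\begin{lemma}\label{lem:vanishing}
Let $G$ be a line bundle on $Y$. If $\dim T\leq n-4$ then
$R^1\varphi_*G=0$. If $\dim T=n-3$, a local section of $R^1\varphi_*G$ that
vanishes at the general point of $T$ is zero.
\end{lemma}

\begin{proof}
By Kawamata--Viehweg vanishing \cite[Thm.~1-2-5]{KMM} we may assume that
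$G-K_Y$ is negative on $R$. Then $-G$ is $\varphi$-ample and, denoting by
$G^+$ the transform of $G$ on $Y^+$, the divisor $G^+-K_{Y^+}$ is
$\varphi^+$-ample. Put
$$\D(-)=R\cHom(-,\omega_Z^\bullet)[1-n],\qquad
\cN=\varphi_*\cO(K_Y-G),\qquad \cC=R\varphi^+_*\cO(K_{Y^+}-G^+).$$
The same vanishing theorem shows that $\cO(K_Y-G)$ and $\cO(G^+)$ have no
higher direct images. Moreover $\cO(K_{Y^+}-G^+)$ is Cohen--Macaulay by
\cite[Cor.~5.25]{KM}. Hence Grothendieck duality gives
$$\D\cN=R\varphi_*G,\qquad \D\cC=\varphi^+_*\cO(G^+).$$
Let $\cQ$ be the cone of the natural map $\cN\to\cC$. Since $\D\cC$ is a
sheaf, the triangle $\D\cQ\to\D\cC\to\D\cN$ yields
$$R^1\varphi_*G\cong\cH^2(\D\cQ).$$

The sheaf $\cH^q(\cQ)$ is supported on the points of $T$ over which the fiber
of $\varphi^+$ has dimension at least $q$. If $\dim T\leq n-4$, this set has
codimension at least $q+3$ in $Z$ by Lemma \ref{lem:flip}. Therefore
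$\D(\cH^q(\cQ)[-q])$ has no cohomology in degrees $\leq 2$, for any $q$, and
the first assertion follows.

If $\dim T=n-3$, then $Y^+=Z$ is Cohen--Macaulay and $\cQ$ is a sheaf
supported on $T$. Locally we may choose a regular sequence $f,g$ annihilating
$\cQ$, and then
$$R^1\varphi_*G\cong\cExt^2(\cQ,\omega_Z)\cong
\cHom(\cQ,\omega_Z/(f,g)\omega_Z).$$
The associated points of this sheaf have codimension two in $Z$, so the only
possible one is the generic point of $T$.
\end{proof}

\subsection{Connectedness and contractibility results}
The two parts of the next statement are due to Grothendieck
\cite[XIII,~2.1]{Gr} and to Ogus \cite[Cor.~2.11]{Og}, respectively.

\begin{thm}\label{thm:local}
Let $A=\C[[x_1,\dots,x_n]]$, with maximal ideal $\fm$, and let $I\subset\fm$
be an ideal.
\begin{enumerate}
\item If $I$ is generated by at most $n-2$ elements, then
$V(I)\setminus\{\fm\}$ is connected.
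\item If $\dim A/I\geq 2$ and $V(I)\setminus\{\fm\}$ is connected, then
$H^{n-1}_I(A)=0$.
\end{enumerate}
\end{thm}

\begin{rmk}\label{rmk:prozero}
We will apply (2) to the radical ideal $I$ of a union of branches of an
algebraic set, all of dimension at least two. Its symbolic powers $I^{(k)}$
are cofinal with the ordinary ones (see \cite{ELS}). The modules
$\operatorname{Ext}^{n-1}(A/I^{(k)},A)$ have finite length and their direct
limit is $H^{n-1}_I(A)$. By local duality, (2) says that for every $k$ the
map $H^1_\fm(A/I^{(k')})\to H^1_\fm(A/I^{(k)})$ is zero for $k'\gg k$.
\end{rmk}

We will also use Fujiki's contraction criterion \cite[Thm.~2]{Fk}:

\begin{thm}\label{thm:fujiki}
Let $E$ be an effective Cartier divisor in a complex space $W$ and
$f:E\to E'$ a proper surjective morphism. Assume that $\cO_E(-E)$ is
$f$-ample and that $R^1f_*\cO_E(-iE)=0$ for all $i>0$. Then there is a proper
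morphism $W\to W'$, onto a complex space containing $E'$, that induces $f$ on
$E$ and maps $W\setminus E$ isomorphically onto $W'\setminus E'$.
\end{thm}

\section{Contractions with one-dimensional fibers}\label{sec:curves}

In this section $\dim T=n-3$. Near the general point of $T$ the morphism
$\varphi$ is a smooth blow-up, see \cite{An}. Its general nontrivial fiber
$e\cong\P^1$ satisfies
$$K_Y\cdot e=F\cdot e=-1,\qquad N_{e/Y}\cong\cO(-1)\oplus\cO^{\oplus n-3}.$$
Put $a=L\cdot e$. Then $-K_X\cdot e=a+1$ and $H^1(N_{e/X})=0$, so $e$ belongs
to a unique irreducible family $\cV$ of rational curves of $X$, of dimension
$n+a-2$. We take $\cV$ normal. We denote by $\Lambda$ the closure of its
locus and by $\Lambda_x$ the locus of its members through $x$.

\begin{lemma}\label{lem:necessary}
If $\varphi$ extends to $X$ then $a=1$.
\end{lemma}

\begin{proof}
By rigidity, $\Phi$ contracts the members of $\cV$ and their limits. The
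components of a limit cycle have their classes in $R$, so they are negative
on $K_X+L$. As $(K_X+L)\cdot e=-1$, the family $\cV$ is unsplit. The
Ionescu--Wi\'sniewski inequality \cite[IV.2.6]{K} gives
$$\dim\Lambda+\dim\Lambda_x\geq n+a\quad\mbox{for all }x\in\Lambda,$$
and $\Lambda_x$ lies in the fiber of $\Phi$ through $x$. If $\Lambda=X$, take
$x\in Y\setminus F$. That fiber meets $Y$ in one point, so
$\dim\Lambda_x\leq 1$. Otherwise take $x\in e$. The fiber meets $Y$ in $e$,
so $\dim\Lambda_x\leq 2$. In both cases $a\leq 1$.
\end{proof}

\begin{rmk}\label{rmk:scroll}
The case $a\geq 2$ appears in examples that go back to B\u adescu, cf.
\cite{BI}. Let $X=\P(\cO(1)^{\oplus 2}\oplus\cO(2)^{\oplus n-3}\oplus\cO(3))$
over $\P^1$. A nowhere vanishing section of $\cO(1)^{\oplus 2}$ defines an
ample divisor $Y=\P(\cO(2)^{\oplus n-2}\oplus\cO(3))$. This is the blow-up of
$\P^{n-1}$ along a linear space of codimension two, and $a=2$.
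\end{rmk}

For the rest of the section $a=1$, so that $\cV$ is unsplit. We call its
members {\it lines}, and we denote by $\cU\to\cV$ the universal family and by
$u:\cU\to X$ the evaluation. Note that $\dim\cU=n$. A line either meets $Y$
in one point or lies in a fiber of $\varphi$. Sending it to the image in $Z$
of its intersection with $Y$ we get a map with closed graph, hence a morphism
$h:\cV\to Z$. We will repeatedly use the following remark.

\begin{itemize}
\item[$(*)$] Let $\Psi$ be an irreducible projective variety of dimension at
least two, finite over $X$ and connected by chains of lines. Then the
preimage of $Y$ in $\Psi$ maps into a single nontrivial fiber of $\varphi$.
\end{itemize}

Indeed, this preimage is connected and positive dimensional by ampleness, and
all the curves of $\Psi$ have their classes in $R$ by \cite[IV.3.13.3]{K}.

Let $\nu:\Lambda^\nu\to\Lambda$ be the normalization. By \cite[IV.4.16]{K}
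there is a proper morphism from a dense open subset of $\Lambda^\nu$ to a
variety $Q$ whose fibers are the classes of points joined by chains of lines.
Its general fiber $\Psi$ is normal and irreducible.

\begin{lemma}\label{lem:covering}
If $a=1$ and $\Lambda=X$, then $\varphi$ extends to a morphism $X\to Z$.
\end{lemma}

\begin{proof}
The general fibers $\Psi$ meet $Y$, so they cover a dense open subset of it.
As $F\neq Y$, $(*)$ forces $\dim\Psi=1$. Thus $u$ is birational and has
connected fibers. An irreducible curve in a fiber of $u$ parametrizes lines
sweeping out a surface, and $h$ is constant on it by $(*)$. Hence
$\cU\to\cV\to Z$ factors through a morphism $\Phi:X\to Z$, with
$\Phi|_Y=\varphi$. Its fibers are connected, since every point of
$\Phi^{-1}(z)$ is joined to $\varphi^{-1}(z)$ by a line. Finally
$\Phi^*N^1(Z)=R^\perp$, so the contracted curves have their classes in $R$.
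\end{proof}

\begin{lemma}\label{lem:generic}
If $a=1$ and $\Lambda\neq X$, then the general nontrivial fiber $e$ is the
intersection of $Y$ with a surface $\Psi\cong\P^2$ of $X$. An analytic
neighborhood of $\Psi$ is the blow-up of a manifold along a submanifold of
codimension three, and has $\Psi$ as a fiber.
\end{lemma}

\begin{proof}
The deformations of $e$ in $Y$ depend on $n-3$ parameters only. Hence
$\Lambda$ contains $F$ and is not contained in $Y$, so it is a divisor. Every
component of a fiber of $u$ is then positive dimensional, and every line lies
on a surface swept out by lines through a point. By $(*)$ we get
$\Lambda\cap Y=F$ as sets and $h(\cV)=T$. Write $\Lambda|_Y=kF$, with
$k\geq 1$.

For the same reason $\dim\Psi\geq 2$. By $(*)$ the preimage of $Y$ in $\Psi$
maps into the fiber $e$ over a general point of $T$. So $\Psi$ is a surface,
$\dim Q=n-3$, and $\Psi$ contains a two-dimensional family of lines. On a
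resolution of $\Psi$ they have positive self-intersection, and Hodge Index
Theorem gives $(L|_\Psi)^2=1$. Therefore $Y|_\Psi$ is an integral curve
mapping birationally onto $e$, and so it is isomorphic to $\P^1$. By
Mumford's vanishing theorem for normal surfaces, $H^1(\cO_\Psi)$ injects into
$H^1(\cO_e)=0$. Hence $L|_\Psi$ is generated by three sections, and they
define an isomorphism $\Psi\cong\P^2$.

Near $\Psi$ the variety $\Lambda^\nu$ is thus a $\P^2$-bundle. Let $C$ be the
conductor divisor, so that $K_{\Lambda^\nu}+C=\nu^*(K_X+\Lambda)$. Taking
degrees on a line of $\Psi$ we find
$$-3+\deg C|_\Psi=-2-k.$$
Then $k=1$ and $C\cap\Psi=\emptyset$. That is, $\Lambda$ is smooth along
$\Psi$ and $\cO(\Lambda)|_\Psi\cong\cO(-1)$. We conclude by the theorem of
Nakano and Fujiki \cite{FN}.
\end{proof}

\section{Determining the exceptional locus}\label{sec:locus}

In view of Lemmas \ref{lem:necessary} and \ref{lem:covering}, in this section
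and in the next one we assume that
\begin{equation}\label{eq:standing}
\dim T\leq n-4,\qquad\mbox{or}\qquad \dim T=n-3,\quad L\cdot e=1,\quad
\Lambda\neq X.
\end{equation}

\begin{lemma}\label{lem:lifting}
For every $G\in\Pic(X)$ and every $j\geq 1$ the following sequence is exact:
$$0\to\varphi_*((G-jL)|_Y)\xrightarrow{\,y^j\,}\varphi_*(G|_{Y_{j+1}})\to
\varphi_*(G|_{Y_j})\to 0.$$
\end{lemma}

\begin{proof}
The obstruction to lifting a local section is a local section of the sheaf
$R^1\varphi_*((G-jL)|_Y)$. By Lemma \ref{lem:vanishing} we need only consider
the case $\dim T=n-3$, and prove that the obstruction vanishes at a general
point of $T$. This may be checked analytically. Let $\beta$ be the local
blow-down of Lemma \ref{lem:generic}. Its center has codimension three, so
$R^1\beta_*(G-jL)=0$. Hence a section of $G|_{Y_j}$ defined near $e$ lifts to
a section of $G$ near $\Psi$.
\end{proof}

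It follows that $Z_j=(Z,\varphi_*\cO_{Y_j})$ is a scheme, obtained from $Z$
by successive square zero extensions, and that $Y_j\to Z_j$ is a projective
morphism. Consider the sheaves on $Z$
$$\cM(G)=\varphi_*(G|_{\widehat X})=\varprojlim_j\varphi_*(G|_{Y_j}),
\qquad \cM_b=\cM(bL).$$
By Lemma \ref{lem:lifting} the sequences
\begin{equation}\label{eq:M}
0\to\cM(G-jL)\xrightarrow{\,y^j\,}\cM(G)\to\varphi_*(G|_{Y_j})\to 0
\end{equation}
are exact on sections over every affine open set $V\subset Z$.

Since $\cR$ is finitely generated, we may fix $N>0$ such that
$\cR_j=\cR_N\cR_{j-N}$ for all $j\geq 2N$. Let
$\fa\subset\cO_{\widehat X}$ be the coherent ideal generated by the local
sections of $\cM_{-N}$. Its restriction to $Y_j$ is the base ideal of $-NL$
relative to $Z_j$. In particular $V(\fa)\cap Y=F$ as sets. For $z\in T$ put
$$\ell(z)=\dim(\varphi^+)^{-1}(z)+1,$$
so that $\ell(z)\leq n-2$ by Lemma \ref{lem:flip}.

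\begin{lemma}\label{lem:generation}
With the notation above:
\begin{enumerate}
\item If $j\geq (k+1)N$, the local sections of $\cM_{-j}$ vanish modulo
$\fa^k$.
\item Every $z\in T$ has an affine neighborhood $V$ with sections
$\sigma_1,\dots,\sigma_{\ell(z)}$ in $\cM_{-N}(V)$ such that
$\sigma^k\in\sum_i\sigma_i\cM_{N-kN}(V)$ for all $\sigma\in\cM_{-N}(V)$ and
$k\gg 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V$ be affine and let $s_i\in\cR_N(V)$ be finitely many elements such
that $\cR_j(V)=\sum s_i\cR_{j-N}(V)$ for all $j\geq j_0$. Lift them to
$\sigma_i\in\cM_{-N}(V)$. By (\ref{eq:M}),
$$\cM_{-j}(V)=\sum\sigma_i\cM_{N-j}(V)+y\cM_{-j-1}(V)\quad\mbox{for }
j\geq j_0.$$
Iterating and passing to the $y$-adic limit we get
$\cM_{-j}(V)=\sum\sigma_i\cM_{N-j}(V)$ for $j\geq j_0$.

To prove (1) we apply this $k$ times to generators of $\cR_N(V)$, with
$j_0=2N$. For (2) we choose $\ell(z)$ elements $s_i$ without common zeros on
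$(\varphi^+)^{-1}(z)$. After shrinking $V$ they have no common zeros over
$V$, so they generate an ideal of $\cR(V)$ containing all its pieces of large
degree.
\end{proof}

\begin{prop}\label{prop:algebraic}
There exist a Zariski open set $U\supset Y$ of $X$ and an ideal
$J\subset\cO_U$ whose completion along $Y$ is $\fa$.
\end{prop}

\begin{proof}
Consider the sheaf of graded algebras
$$\cB=\bigoplus_{b\geq 0}\cB_b,\qquad \cB_b=\cM_b/\cM_{-N}\cM_{b+N}.$$
As $y^{b+N}$ is a section of $\cM_{b+N}$, sequence (\ref{eq:M}) presents
$\cB_b$ as a coherent quotient of $\varphi_*(bL|_{Y_{b+N}})$. It is
annihilated by $y^N\cM_{-N}$, so it is a coherent sheaf on $Z_N$. In positive
degrees $\cB/y\cB$ is a quotient of the finitely generated algebra
$\bigoplus_{b\geq 0}\varphi_*(bL|_Y)$. Hence $\cB$ is finitely generated, and
$P=\Proj\cB$ is a proper scheme. For $b\geq j$ we have
$$\cB_b/y^j\cB_{b-j}=\varphi_*(bL|_{Y_j})\big/
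\varphi_*(-NL|_{Y_j})\cdot\varphi_*((b+N)L|_{Y_j}).$$
Thus $\Proj(\cB/y^j\cB)$ is the subscheme $V(\fa)\cap Y_j$ of $Y_j$.

The homomorphism $\bigoplus_b H^0(X,bL)\to H^0(Z,\cB)$ defines a morphism
$f:P\to X$. In fact it is defined at the points where $y=0$ by the previous
paragraph, and at the other points because $y$ is a section on $X$. For every
$j$, the map $f^{-1}(Y_j)\to Y_j$ is the closed embedding of
$V(\fa)\cap Y_j$. So the proper morphism $f$ is injective and unramified over
the points of $Y$, and therefore it is a closed embedding over a neighborhood
$U$ of $Y$. Its ideal $J$ agrees with $\fa$ on every $Y_j$.
\end{proof}

Shrinking $U$, we may assume that all the components of $V(J)$ meet $Y$. Let
$\Sigma\subset X$ be the closure of $V(J)$, with its reduced structure. Then
$\Sigma\cap Y=F$.

\begin{lemma}\label{lem:dimension}
Every irreducible component $\Gamma$ of $\Sigma$ satisfies
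$$\dim\Gamma\geq\dim\varphi(\Gamma\cap Y)+2.$$
Moreover the punctured germ of $\Sigma$ at any point of $F$ is connected.
\end{lemma}

\begin{proof}
Let $x\in F$ and $z=\varphi(x)$. By Lemma \ref{lem:generation} (2), the set
$\Sigma$ is cut out in $\Spec\widehat\cO_{X,x}$ by $\ell(z)\leq n-2$
equations. Theorem \ref{thm:local} (1) gives the second assertion. For the
first one let $t=\dim\varphi(\Gamma\cap Y)$, and choose $x\in\Gamma\cap Y$
with $z$ general in a $t$-dimensional component of $\varphi(\Gamma\cap Y)$.
By Lemma \ref{lem:flip} we have $\ell(z)\leq n-2-t$, hence
$\dim\Gamma\geq n-\ell(z)\geq t+2$.
\end{proof}

\section{Sections along the exceptional locus}\label{sec:sections}

The components of $\Sigma$ have dimension at least two, so its punctured germ
is disconnected at finitely many points at most. None of them lies on $Y$. We
will see in Section \ref{sec:proof} that there are no such points, but for
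the moment we have to allow for them.

Let $\Sigma^\sharp\to\Sigma$ be the partial normalization that separates, at
each of these points, the connected components of the punctured germ. The
immersion $\Sigma^\sharp\to X$ factors as a closed embedding into a complex
manifold $X^\sharp$, followed by a local biholomorphism $X^\sharp\to X$. One
obtains $X^\sharp$ from a thin neighborhood of $\Sigma$ by using, at each of
the special points, one copy of a small ball for each connected component. We
use the same letters for objects on $X$ and for their pullbacks to
$X^\sharp$.

Let $\Sigma_k\subset X^\sharp$ be the subspace defined by the $k$-th symbolic
power of the ideal of $\Sigma^\sharp$. It is finite over $X$, hence a
projective scheme. We denote by $\widehat\Sigma_k$ its completion along $Y$.

\begin{lemma}\label{lem:lef}
For every $k$ there exists $k'\geq k$ with the following property: for every
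$G\in\Pic(X)$ and every section of $G$ on $\widehat\Sigma_{k'}$, its
restriction to $\widehat\Sigma_k$ extends uniquely to $\Sigma_k$.
\end{lemma}

\begin{proof}
Uniqueness holds because $\Sigma_k$ has no embedded points and all its
components meet $Y$. Let $S_k$ be the finite set of closed points of
$\Sigma_k\setminus Y$ at which the depth is one. Let $\cH_k$ be the direct
image in $\Sigma_k$ of the structure sheaf of $\Sigma_k\setminus S_k$. It is
coherent, it has depth at least two at the closed points outside $Y$, and
$$\cH_k/\cO_{\Sigma_k}=\bigoplus_{p\in S_k}H^1_p(\cO_{\Sigma_k}).$$
The punctured germs of $\Sigma^\sharp$ are connected. By Remark
\ref{rmk:prozero}, the image of $\cH_{k'}\to\cH_k$ lies in $\cO_{\Sigma_k}$
for $k'\gg k$.

It remains to show that, for any $k$, the sections of $G$ on
$\widehat\Sigma_k$ come from global sections of $\cH_k\otimes G$. This is
Grothendieck's comparison argument (cf. \cite[XII]{Gr}). It suffices to prove
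that the inverse system $H^1(y^j\cH_k\otimes G)$ has zero limit. Let $\cH'$
be the quotient of $\cH_k$ by its $y$-power torsion, regarded as a sheaf on
$X$. For $j\gg 0$ we have $y^j\cH_k\cong\cH'(-jL)$, and by Serre duality and
Serre vanishing $H^1(\cH'(G-jL))$ is dual to
$$H^0\big(X,\cExt^{n-1}(\cH',\omega_X)(jL-G)\big).$$
The sheaf $\cExt^{n-1}(\cH',\omega_X)$ has finite length and is supported on
$Y$. The transition maps are induced by multiplication by $y$, which acts
nilpotently on it.
\end{proof}

Let $A$ be an ample line bundle on $Z$ and let $D\in\Pic(X)$ restrict to
$\varphi^*A$. By (\ref{eq:M}), $D$ is trivial on $\widehat X$ locally over
$Z$, and it descends to an ample line bundle on every $Z_j$. Fix $k$ and $b$,
and take $k'$ as in Lemma \ref{lem:lef}. If $j\geq b+(k'+1)N$ then, by Lemma
\ref{lem:generation} (1), the local sections of $y^j\cM((b-j)L+cD)$ vanish on
$\widehat\Sigma_{k'}$ for every $c$. So a section of $bL+cD$ on $Y_j$
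determines a section on $\widehat\Sigma_{k'}$, and we obtain maps
\begin{equation}\label{eq:rho}
\rho:H^0(Y_j,bL+cD)\longrightarrow H^0(\Sigma_k,bL+cD),
\end{equation}
for all $c$ and all $j$ sufficiently large in terms of $k$ and $b$.

\begin{lemma}\label{lem:psi}
The map $\varphi|_F$ extends to a morphism $\psi:\Sigma^\sharp\to T$ with
connected fibers. Every component of a fiber of its restriction to a
component of $\Sigma^\sharp$ is positive dimensional. A multiple of $D$ is a
pullback by $\psi$, and the curves contracted by $\psi$ have their classes in
$R$.
\end{lemma}

\begin{proof}
Take $k=1$ and $b=0$ in (\ref{eq:rho}). For $c\gg 0$ the bundle $cA$ is very
ample and its sections lift to $Z_j$, so $\rho$ extends them to
$\Sigma^\sharp$. Let $\Gamma$ be a component of $\Sigma^\sharp$ and
$t=\dim\varphi(\Gamma\cap Y)$. We may choose $t+1$ of these sections without
common zeros on $\Gamma\cap Y$. Their common zero locus in $\Gamma$ is finite
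because $Y$ is ample, and then it is empty by Lemma \ref{lem:dimension}.

The extended sections define therefore a morphism $\psi$ to a projective
space, with $\dim\psi(\Gamma)\leq t$. All the components of the fibers of
$\psi|_\Gamma$ have dimension at least two, so they meet $Y$. Hence
$\psi(\Sigma^\sharp)=T$. The fiber $\psi^{-1}(z)$ is connected, as each of
its components meets the connected subset $\varphi^{-1}(z)$.

Let $\psi'$ and $\psi''$ be constructed from another ample line bundle $A'$
and from $A+A'$. Both $\psi$ and $\psi'$ are constant on the fibers of
$\psi''$. Each of these fibers meets $Y$, where $\psi=\psi'=\varphi$. Hence
$\psi=\psi'$, and a curve contracted by $\psi$ is orthogonal to
$\varphi^*N^1(Z)=R^\perp$.
\end{proof}

\begin{lemma}\label{lem:extension}
Let $V\subset Z$ be open and $\sigma\in\cM_b(V)$. For every $k$ there is a
unique section of $bL$ on the open set $\psi^{-1}(V)$ of $\Sigma_k$ that
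agrees with $\sigma$ on $\widehat\Sigma_k$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:psi} every component of $\psi^{-1}(V)$ meets $Y$, which
gives uniqueness. So we may assume that $V$ is the set where a section $d$ of
a positive multiple of $A$ does not vanish. Fix $j$ large. Replacing $d$ by a
power, we lift it to a section $\tilde d$ on $Z_j$. For $r\gg 0$ the class of
$\tilde d^{\,r}\sigma$ modulo $y^j$ extends to a global section on $Y_j$. The
zero set of $\rho(\tilde d)$ is a union of fibers of $\psi$, because these
are connected and a multiple of $D$ is trivial on them. Thus
$\rho(\tilde d)$ does not vanish on $\psi^{-1}(V)$, and
$\rho(\tilde d^{\,r}\sigma)/\rho(\tilde d)^r$ is the required section.
\end{proof}

By uniqueness, these extensions are compatible with sums, with products and
with the change of $k$. For $b=0$ they show that $\psi$ underlies a morphism
of schemes
\begin{equation}\label{eq:psik}
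\Sigma_k\longrightarrow Z_j\qquad\mbox{for } j\gg k.
\end{equation}
For $b=-N$ they provide the negativity needed to contract $\Sigma^\sharp$:

\begin{prop}\label{prop:ideal}
There is a coherent ideal $I\subset\cO_{X^\sharp}$, with zero set
$\Sigma^\sharp$, such that $(I/I^2)(-NL)$ is generated by its sections over
$\psi^{-1}(V)$, for every affine open set $V\subset Z$.
\end{prop}

\begin{proof}
The schemes $\Sigma_k$ define a Noetherian formal scheme $\fX$, whose
completed local rings are those of $X^\sharp$. Let $\cI_0$ be its largest
ideal of definition. The extensions of the local sections of $\cM_{-N}$
generate a coherent ideal $\cI\subset\cO_{\fX}$. By the uniqueness in Lemma
\ref{lem:extension}, $\cI\subset\cI_0$. It is enough to prove that $\cI$ is
an ideal of definition, for then it is the completion of an ideal $I$ with
the required properties.

Let $\cI'=(\cI:\cI_0^\infty)$. In the completed local rings at the points of
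$F$, the ideal $\cI$ agrees with $J$. Hence the support of $\cO_{\fX}/\cI'$
is a closed subset of $\Sigma^\sharp$ disjoint from $Y$, and so it is finite.
Let $p$ be one of its points. In $\Spec\widehat\cO_{X^\sharp,p}$ we have
$$V(\cI)=V(\cI_0)\cup V(\cI'),\qquad V(\cI_0)\cap V(\cI')=\{p\}.$$
The relations of Lemma \ref{lem:generation} (2) hold for the extended
sections too, so $V(\cI)$ is cut out by $\ell(\psi(p))\leq n-2$ equations. By
Theorem \ref{thm:local} (1), $V(\cI)\setminus\{p\}$ is connected. Therefore
$V(\cI')=\{p\}$, and $V(\cI)=V(\cI_0)$ at $p$ as well.
\end{proof}

\section{Proof of the main Theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemmas \ref{lem:necessary} and \ref{lem:covering}, it remains to show that
$\varphi$ extends under assumption (\ref{eq:standing}).

We first contract $\Sigma^\sharp$ inside $X^\sharp$. Let $W\to X^\sharp$ be
the blow-up of the ideal $I$ of Proposition \ref{prop:ideal}, with
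exceptional Cartier divisor $E$. By (\ref{eq:psik}), every multiple $kE$ has
a proper morphism $f$ to some $Z_j$, inducing $\psi$. Locally over $Z$ the
divisor $E$ embeds in a product $V(I)\times\P^r$, in such a way that
$\cO_E(-E)$ is the restriction of $NL\boxtimes\cO(1)$. Hence $-E$ is
$f$-ample. Choose $k$ such that $R^1f_*\cO_E(-iE)=0$ for all $i\geq k$. Then
$R^1f_*\cO_{kE}(-ikE)=0$ for all $i>0$, and Theorem \ref{thm:fujiki} applies
to $kE$ and to the Stein factorization of $f$. The resulting contraction is
constant on the fibers of $W\to X^\sharp$, so it factors through $X^\sharp$.
Normalizing its target we obtain a proper bimeromorphic morphism
$$\Phi^\sharp:X^\sharp\longrightarrow X''.$$
It is an isomorphism outside $\Sigma^\sharp$, and its nontrivial fibers are
those of $\psi$.

Next we claim that every component $\Gamma$ of $\Sigma^\sharp$ satisfies
\begin{equation}\label{eq:half}
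2\dim\Gamma\geq n+1.
\end{equation}
This is Ionescu's inequality (cf. \cite[IV.2.6]{K}), whose proof applies to
$\Phi^\sharp$ as follows. The morphism $\Phi^\sharp$ is projective, since $L$
is relatively ample. The contracted curves have their classes in $R$, so
$-K_X$ is relatively ample too, and its degree on each of them is at least
two. Take a point $x\in\Gamma$ lying on no other component. The nontrivial
fibers are covered by rational curves, by Kawamata's theorem \cite{Ka} in the
analytic form given in \cite{Fn}. Let $g:\P^1\to X^\sharp$ be the
normalization of a contracted rational curve through $x$ of minimal degree
with respect to $L$, with $g(0)=x\neq g(\infty)$.

The deformations of $g$ depend on at least $n+2$ parameters. The small ones
are contracted by $\Phi^\sharp$ and pass near $x$, so they lie in $\Gamma$.
Hence those sending $0$ to $x$ depend on at least $n+2-\dim\Gamma$
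parameters. If this number exceeded $\dim\Gamma+1$, the curve would move
inside its fiber with two points fixed. Bend and Break \cite[Prop.~3.2]{De}
would then produce a contracted rational curve through $x$ of smaller degree.
This proves (\ref{eq:half}).

By (\ref{eq:half}), any two branches of $\Sigma$ at a point of the manifold
$X$ meet in positive dimension. Thus all the punctured germs of $\Sigma$ are
connected and $\Sigma^\sharp=\Sigma$. After shrinking it, $X^\sharp$ is an
open neighborhood of $\Sigma$ in $X$. Gluing $\Phi^\sharp$ with the identity
of $X\setminus\Sigma$ we get a bimeromorphic morphism $\Phi:X\to X'$ onto a
normal compact Moishezon space, that is, onto a proper algebraic space
\cite{Ar}. It contracts only curves with class in $R$.

Finally, $\Phi|_Y$ and $\varphi$ have the same fibers, so
$\Phi|_Y=\iota\circ\varphi$ for an injective morphism $\iota:Z\to X'$, which
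is an embedding outside $T$. Let $z\in T$ and let $V$ be an affine
neighborhood of it. By the theorem on formal functions,
$\widehat\cO_{X',\iota(z)}$ is the ring of formal functions of $X$ along
$\psi^{-1}(z)$. By Lemma \ref{lem:extension} it receives a homomorphism from
$\cM_0(V)$, and $\cM_0(V)$ surjects onto $\cO_Z(V)$ by (\ref{eq:M}). Hence
$\iota$ is unramified at $z$, and it is a closed embedding.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sommese}]
The birational case is contained in Theorem \ref{thm:main}. In particular
this covers small contractions, for which $\dim T\leq n-4$. If $\varphi$ is
of fiber type then $\dim Y-\dim Z\geq 2$, and Sommese's theorem (\cite{So},
see also \cite[Thm.~3.1]{BI}) extends it to $\Phi:X\to Z$. The fibers of
$\Phi$ are connected because all their components meet $Y$, and
$\Phi^*N^1(Z)=R^\perp$.
\end{proof}

\section{Extensions that are not projective}\label{sec:examples}

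In order to prove Theorem \ref{thm:examples} we construct a manifold with
disjoint contractible projective spaces of four types, whose lines satisfy
$c_0\equiv c_1+c_2+c_3$. The spaces of the last type are curves, so a general
ample divisor does not contain them. The local model is a toric quiver
variety, cf. \cite{Ki}.

Write $n=2q$, with $q\geq 5$. Consider the quiver with vertices $0,1,2,3$ and
the following $4q+2$ arrows:
\begin{itemize}
\item for $i\in\{0,3\}$ and $j\in\{1,2\}$, $q-1$ arrows $i\to j$ and one
arrow $j\to i$;
\item one arrow $3\to 0$ and one arrow $1\to 2$.
\end{itemize}
Let $V=\C^{4q+2}$, with one coordinate for each arrow. The torus
$\T=(\C^*)^4/\C^*$ acts on $V$, the coordinate of an arrow $i\to j$ having
weight $\epsilon_j-\epsilon_i$. The {\it support} of a point is the set of
arrows whose coordinate is not zero. Let
$$\theta=\epsilon_1+\epsilon_2+\epsilon_3-3\epsilon_0.$$
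A point is $\theta$-semistable if and only if its support contains oriented
paths from $0$ to the other three vertices. In this case the product of these
paths is a monomial of weight $\theta$ that does not vanish at the point. The
action on $V^{ss}$ is free, so $M=V^{ss}/\T$ is smooth, and it is projective
over $M_0=\Spec\C[V]^{\T}$. A character $\chi=\sum\chi_i\epsilon_i$, with
$\sum\chi_i=0$, defines a line bundle $L_\chi$ on $M$. The bundle $L_\theta$
is ample and globally generated over $M_0$.

The variety $M_0$ is stratified by the partition of the vertices into the
strongly connected components of the support. If there are $k$ blocks and $r$
arrows of the quiver join distinct blocks, the stratum is empty or has
codimension $r-k+1$. The map $M\to M_0$ is an isomorphism over the open
stratum. It is small, since at least two arrows leave any nonempty subset of
$\{1,2,3\}$. Any three vertices span a strongly connected subquiver, so the
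partition into $\{i\}$ and its complement gives a nonempty stratum $S_i$. It
has codimension $2q$, and all the remaining strata have larger codimension.

Over a point of $S_i$, $i\neq 0$, semistability forces the arrows leaving $i$
to vanish, and the fiber is the projective space of the arrows entering $i$.
For $i=0$ the roles are reversed. We call these fibers of {\it type} $i$. For
$i=0,1,2,3$ they are respectively
$$\P^{2q-3},\qquad\P^{2q-3},\qquad\P^{2q-2},\qquad\P^1.$$
If $c_i$ is a line in a fiber of type $i$, then
\begin{equation}\label{eq:degrees}
L_\chi\cdot c_0=-\chi_0,\qquad L_\chi\cdot c_i=\chi_i\quad(i=1,2,3).
\end{equation}

\begin{lemma}\label{lem:model}
There exist a projective manifold $X$ of dimension $2q$, with $K_X$
effective, and a small contraction $g:X\to W_1$ onto a projective variety,
with finitely many nontrivial fibers. These are of the four types above, all
of which occur, and those of type $0$ have normal bundle
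$\cO(-1)^{\oplus 3}$. In $N_1(X)$ the classes $c_1,c_2,c_3$ are independent
and $c_0\equiv c_1+c_2+c_3$.
\end{lemma}

\begin{proof}
Let $W=\Proj\C[V]^{\T}[t_0,\dots,t_{2q}]$, all the variables having degree
one. The open set $W^\circ=\{t\neq 0\}$ is a bundle over $\P^{2q}$ with fiber
$M_0$, and its complement has codimension $2q+1$. It has the small resolution
$$\mathbf{M}=\big(V^{ss}\times(\C^{2q+1}\setminus\{0\})\big)/
(\T\times\C^*).$$
Let $W_1\subset W$ be a general complete intersection of dimension $2q$ of
sufficiently ample divisors. It lies in $W^\circ$, it meets the four strata
given by the $S_i$ in nonempty finite sets, and it misses the deeper strata.
Its preimage $X\subset\mathbf{M}$ is smooth by Bertini's Theorem, and $K_X$
is effective by adjunction. The fibers of type $0$ are cut out transversally
in $X$ by the coordinates of the three arrows entering $0$. By
(\ref{eq:degrees}) these have degree $-1$ on $c_0$.

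For a normal projective variety of dimension at least four, restriction to a
general very ample divisor is an isomorphism on class groups \cite{RS}.
Hence $\Pic(X)=\Cl(W_1)=\Cl(W)=\Pic(\mathbf{M})$. This group is generated by
the $L_\chi$ and by the pullback of $\cO_{\P^{2q}}(1)$, so the last assertion
follows from (\ref{eq:degrees}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:examples}]
Let $X$ be as in Lemma \ref{lem:model}. For $A$ sufficiently ample on $W_1$,
the line bundle $L=L_\theta+g^*A$ is ample and globally generated. A general
$Y\in|L|$ is smooth and of general type. It meets the fibers of type $0$ in
cubic hypersurfaces, those of types $1$ and $2$ in hyperplanes, and those of
type $3$ in points. The face of $\NE(Y)$ defined by $g^*A$ is generated by
the curves of $Y$ contracted by $g$, so it is the simplicial cone spanned by
$c_0,c_1,c_2$. Therefore $c_0$ spans an extremal ray $R$ of $\NE(Y)$, and
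$$K_Y\cdot c_0=(5-2q)+3<0.$$
Its contraction $\varphi$ is small, and its nontrivial fibers are the cubics,
of dimension $n-4$. The relation $c_0\equiv c_1+c_2+c_3$ shows that $R$ is
not extremal in $\NE(X)$. It also shows that a morphism from $X$ to a
projective variety that contracts $c_0$ contracts $c_1$. Since $Y$ contains
lines of class $c_1$, such a morphism cannot restrict to $\varphi$.

For the divisorial example let $\widetilde X$ be the blow-up of $X$ along all
the fibers of type $0$. Its exceptional divisors $E_1,\dots,E_s$ are
isomorphic to $\P^{2q-3}\times\P^2$, with normal bundle $\cO(-1,-1)$.
Denoting by $e_h$ and $f_h$ lines in the two factors of $E_h$, we have
$$e_h\equiv f_h+c_1+c_2+c_3.$$
Near a point of a fiber of type $0$, the coordinate of an arrow $i\to 0$
becomes an invariant function after multiplication by a nonvanishing path
from $0$ to $i$. So the ideal of that fiber is generated by functions on
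$W_1$. Hence, for $A$ sufficiently ample, $\widetilde L=L-\sum E_h$ is
globally generated. It is also ample, and it has bidegree $(4,1)$ on each
$E_h$.

A general $\widetilde Y\in|\widetilde L|$ is smooth and of general type. The
classes of its curves that are contracted in $W_1$ lie in the cone spanned by
$c_1$, $c_2$ and all the $e_h$ and $f_h$. Take
$\chi=\epsilon_0+\epsilon_1+\epsilon_2-3\epsilon_3$. The divisor
$$L_\chi-E_1-2\sum_{h>1}E_h$$
has degree zero on $e_1$ and positive degree on all the other generators.
Thus $e_1$ spans an extremal ray of $\NE(\widetilde Y)$, with
$K_{\widetilde Y}\cdot e_1=(3-2q)+4<0$. Its contraction maps the divisor
$\widetilde Y\cap E_1$ onto $\P^2$, and the fibers are quartics of dimension
$n-4$. We conclude as before, using the relation
$e_1\equiv f_1+c_1+c_2+c_3$.
\end{proof}

\end{document}
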